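# Localization length of two interacting particles at the band centre of a quasi-periodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two particles with Hubbard interaction $U$ on the Aubry-André chain at energy $E=0$. The frequency is the golden mean or any other number of bounded type. We obtain the non-interacting two-particle Green function in closed form and use it to bound the pair localization length $\lambda_2$. For every $U$ we prove that $\lambda_2=\infty$ for potential strengths $\mu\le1$, and that for $\mu>1$

$$2\ln\mu-C\min\{|U|/\mu,\ \mu/|U|\}^{c}\le 1/\lambda_2\le 2\ln\mu .$$

Thus the transition point tends to $1$ at a power-law rate for both weak and strong interaction. Outside a correspondingly narrow window, $\lambda_2$ has the exponent $\nu=1$ and the amplitude of the non-interacting system.

## 1 Introduction

How interactions affect a metal-insulator transition (MIT) is a long-standing question in localization theory. Its simplest version is the problem of two interacting particles (TIP) [1]. A standard measure of pair localization is the length $\lambda_2$ over which the two-particle Green function decays when both particles are displaced together [2].

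The Aubry-André chain is a natural test case, because it has an MIT in one dimension [3,4]. A single particle is extended for potential strength $\mu<1$ and has localization length $1/\ln\mu$ for $\mu>1$. Early TIP studies of this chain are Refs. [5,6]. Eilmes, Römer and Schreiber [7] computed $\lambda_2$ at $E=0$ for the golden mean and $0\le U\le10$. Their finite-size scaling gave $\mu_{\rm c}\approx1$ and $\nu\approx1$, independently of $U$ within the numerical accuracy.

Later work showed that such insensitivity cannot be taken for granted. Flach, Ivanchenko and Khomeriki [8] and Frahm and Shepelyansky [9] numerically found delocalized pairs for $\mu>1$ at particular energies and interactions. The closest rigorous result is that of Bourgain and Kachkovskiy [10], who proved Anderson localization of TIP at large $\mu$. For the cosine potential they must exclude neighbourhoods of the values taken by the interaction. One of these values is $0$, so their theorem covers neither the energy of Ref. [7] nor the vicinity of the MIT.

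Here we treat this energy for all $\mu$ and $U$. We prove that the interaction never makes $\lambda_2$ shorter than its non-interacting value $1/(2\ln\mu)$. For every $\mu>1$, sufficiently weak or strong interaction leaves $\lambda_2$ close to that value. For large $\mu$, the same holds for all $U$.

The starting point is that the free problem separates at $E=0$. The resulting lattice sums are given by a version of Cooper's formula for powers of the Askey-Wilson operator [11], and they are controlled by Lubinsky's bound on sine products [12]. A $q$-difference structure at the band centre of the one-particle problem is known from Wiegmann and Zabrodin [13]. To include the interaction we use Herman's subharmonicity argument [14], together with the determinant-and-shift scheme of Bourgain and Jitomirskaya [15]. That scheme has to be extended, since our matrix elements have a dense set of poles.

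In section 2 we define the model and solve it for $U=0$. Section 3 contains the bounds on $\lambda_2$ and their proofs. In section 4 we discuss what is settled and what remains open.

## 2 The TIP system and the analytical approach

### 2.1 Hamiltonian and localization length

The Hamiltonian on $\ell^2(\mathbb Z^2)$ is

$$(H\Psi)(n,m)=\sum_\pm\big[\Psi(n\pm1,m)+\Psi(n,m\pm1)\big]+(\mu_n+\mu_m+U\delta_{nm})\Psi(n,m),$$

where $\mu_n=2\mu\cos(\alpha n+\beta)$ and $\mu>0$. We write $H_0$ for $H$ at $U=0$.

We assume that $\alpha/2\pi$ is irrational with bounded continued-fraction coefficients, as is $(\sqrt5-1)/2$. Then $|1-e^{ik\alpha}|\ge c/|k|$ for $k\ne0$, and the points $e^{ik\alpha}$, $1\le k\le N$, are $C/N$-dense on the circle.

The positive constants $c,C,\tau$ depend only on $\alpha$ and may change from line to line. Constants $C'$ may also depend on the other fixed parameters, but not on lattice sites or interval lengths.

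A *zero-energy Green function* is a solution $G\in\ell^2(\mathbb Z^2)$ of $HG=\delta_{(0,0)}$. If it exists and $\ker H=0$, it equals $\lim_{\epsilon\to0}(H-i\epsilon)^{-1}\delta_{(0,0)}$. If it does not exist, the norm of $(H-i\epsilon)^{-1}\delta_{(0,0)}$ diverges. We define

$$1/\lambda_2=\sup\{\kappa\ge0:\ |G(n,n)|\le C'e^{-\kappa|n|}\text{ for some such }G\},$$

and put $\lambda_2=\infty$ if there is no $G$. This is the infinite-chain form of the definition in Refs. [2,7].

### 2.2 Separation of variables

Let $s=n+m$, $r=n-m$, and extend functions by zero to odd $s+r$. Put

$$\omega=\alpha/2,\qquad v_s=v_s(\beta)=2\cos(\omega s+\beta),\qquad w_r=v_r(0).$$

Let $V$ and $W$ be multiplication by $v_s$ and $w_r$, and let $(\Delta u)(s)=u(s+1)+u(s-1)$. Since $\mu_n+\mu_m=\mu v_sw_r$,

$$H_0=\Delta\otimes\Delta+\mu\,V\otimes W. \tag{1}$$

We call a real $\beta$ *admissible* if $\inf_s(1+|s|)^2|v_s(\beta)|>0$. Almost every $\beta$ is admissible. So is $\beta=0$, because $|w_r|\ge\frac12|1-e^{2ir\alpha}|$.

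Lubinsky [12, Theorem 1.3] proved that for frequencies of bounded type

$$(L+1)^{-\tau}\le S_L:=\prod_{k=1}^L|1-e^{ik\alpha}|\le(L+1)^\tau. \tag{2}$$

We need a shifted version.

**Lemma 1.** *For $|\zeta|\le1$ and $L\ge1$,*

$$(L+1)^{-\tau}\min_{0\le k<L}|1-\zeta e^{ik\alpha}|\le\prod_{k=0}^{L-1}|1-\zeta e^{ik\alpha}|\le(L+1)^\tau .$$

*The same holds with $-\alpha$ in place of $\alpha$.*

*Proof.* First let $|\zeta|=1$, and let $k_0$ give the minimum. All other factors are at least $c/L$. Bounded $L$ is therefore trivial, and we take $L$ large.

Choose $1\le l\le CL^3$ with $|\zeta-e^{il\alpha}|\le L^{-3}$. Replacing $\zeta$ by $e^{il\alpha}$ changes each factor with $k\ne k_0$ by a relative amount $O(L^{-2})$. Up to a bounded factor, the product over $k\ne k_0$ thus equals

$$S_{l+L-1}\big/\big(S_{l-1}\,|1-e^{i(l+k_0)\alpha}|\big).$$

By (2) this lies between $(L+1)^{-\tau}$ and $(L+1)^{\tau}$.

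The upper bound extends to $|\zeta|<1$ by the maximum principle. The lower bound extends to $|\zeta|\ge1-1/(2L)$ by $|1-\rho e^{ix}|\ge\sqrt\rho\,|1-e^{ix}|$, applied to the factors with $k\ne k_0$. It extends to smaller $|\zeta|$ by the minimum principle. Complex conjugation gives the statement for $-\alpha$. ∎

Write $[k]=\sin k\omega/\sin\omega$, $[k]!=[1]\cdots[k]$ and ${j\brack k}=[j]!/([k]![j-k]!)$. The last symbol is zero unless $0\le k\le j$. Its modulus is $S_j/(S_kS_{j-k})\le(j+2)^\tau$.

We use two objects built from $\Delta$ and $V$:

- the symmetric matrices $K_j(\beta)=(V^{-1}\Delta)^jV^{-1}$;
- for $p\in\mathbb C$ and $a\in\mathbb Z$, the solution $\psi^a_p$ of $\Delta\psi=pV\psi$ with $\psi(a)=0$, $\psi(a+1)=1$.

**Lemma 2.** *The only non-zero entries of $K_j$ are*

$$K_j(s,s+j-2k)={j\brack k}\prod_{t=s-k}^{s+j-k}v_t^{-1},\qquad0\le k\le j. \tag{3}$$

*For $L\ge0$,*

$$\psi^a_p(a+L+1)=\sum_{0\le k\le L/2}(-1)^k{L-k\brack k}p^{L-2k}\prod_{t=a+k+1}^{a+L-k}v_t. \tag{4}$$

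*Proof.* The addition theorem gives $[l]v_{s-k}+[k]v_{s+l}=[k+l]v_s$. Hence, for $k,l\ge0$ with $k+l\ge1$,

$${k+l-1\brack k}v_{s-k}+{k+l-1\brack k-1}v_{s+l}={k+l\brack k}v_s. \tag{5}$$

Insert (3) into $v_sK_{j+1}(s,s')=K_j(s+1,s')+K_j(s-1,s')$ and clear denominators. The result is (5) with $l=j+1-k$.

Insert (4) into $\psi(a+L+1)=pv_{a+L}\psi(a+L)-\psi(a+L-1)$ and compare the coefficients of $p^{L-2k}$. For $L>2k$ the result is (5) with $(k,l,s)$ replaced by $(L-2k,\,k,\,a+L-k)$. For $L=2k$ it is trivial. Both formulas follow by induction. ∎

For complex $\beta$ with $y=\operatorname{Im}\beta$, we have $|v_t|=e^{|y|}|1-\zeta e^{\pm it\alpha}|$ with $|\zeta|=e^{-2|y|}$. Lemmas 1 and 2 therefore give

$$|K_j(s,s')|\le\frac{(j+2)^\tau e^{-j|y|}}{\min_{|t-s|\le j}|v_t(\beta)|}. \tag{6}$$

Constancy of the Wronskian gives $\psi^a_p(s)=-\psi^s_p(a)$. So for real $\beta$ and all $s$,

$$|\psi^a_p(s)|\le(|s-a|+2)^\tau\max(1,|p|)^{|s-a|}. \tag{7}$$

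### 2.3 The non-interacting Green function

Let $a_j$ be the $(0,0)$ entry of $K_{2j}(0)$. From (3) and $[t]w_t=[2t]$,

$$a_j=\frac12\prod_{t=1}^j\frac{[2t-1]}{[2t]}.$$

Define the power series $g(x)=\sum_ja_jx^j$ and $1/g(x)=\sum_jb_jx^j$.

**Lemma 3.** *We have $|a_j|,|b_j|\le(j+2)^\tau$. The function $g$ has no meromorphic continuation to a disc $|x|<R$ with $R>1$.*

*Proof.* The bound on $a_j$ follows from (6). With $q=e^{i\omega}$, the recursion $[2j]a_j=[2j-1]a_{j-1}$ is equivalent to

$$(1-qx)\,g(q^2x)=(1-q^{-1}x)\,g(q^{-2}x). \tag{8}$$

The reciprocal of this equation gives $[2j]b_j=[2j-3]b_{j-1}$. Hence $b_j=-4a_j/[2j-1]$, which bounds $b_j$.

Suppose that $g$ continues, and let $o(x)$ be its order at $x$. Equation (8) at $x=q^{4k+1}$ gives $o(q^{4k+3})-o(q^{4k-1})=\delta_{k0}$ for all $k\in\mathbb Z$. Then $g$ has infinitely many zeros or poles on the unit circle, which is impossible. ∎

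Now let $\mu>1$ and let $\beta$ be admissible. The Neumann series for (1) is

$$G_0=\sum_{j\ge0}(-1)^j\mu^{-j-1}K_j(\beta)\otimes K_j(0). \tag{9}$$

Together with (3), this is a closed expression for every matrix element.

Write $\mathbf x=(n,m)$ and $|\mathbf x|=|n|+|m|$. The $j$-th term of (9) connects only points with $|\mathbf x-\mathbf x'|\le j$. By (6), for every $\kappa<2\ln\mu$,

$$|G_0(\mathbf x,\mathbf x')|\le C'(1+|\mathbf x'|)^4e^{-\kappa|\mathbf x-\mathbf x'|/2}. \tag{10}$$

The series converges absolutely on polynomially bounded functions. By telescoping, it is a two-sided inverse of $H_0$ on them.

Only the diagonal $n=m$ feels the interaction. The restriction of $G_0$ to the diagonal and its inverse are

$$\Gamma(n,n')=\sum_{j\ge0}a_j\mu^{-2j-1}K_{2j}(2n,2n'),\qquad \Lambda(n,n')=\sum_{j\ge0}b_j\mu^{1-2j}v_{2n}K_{2j}(2n,2n')v_{2n'}. \tag{11}$$

Indeed, with $D=(V^{-1}\Delta/\mu)^2$ acting on even sites, $\Gamma=\mu^{-1}g(D)V^{-1}$ and $\Lambda=\mu V(1/g)(D)$. These series also converge absolutely on polynomially bounded sequences, so $\Gamma\Lambda=\Lambda\Gamma=1$ there.

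## 3 Rigorous results for TIP

Put $\eta=\min\{|U|/\mu,\ \mu/|U|\}$, with $\eta=0$ for $U=0$.

**Theorem.** *There are $c,C>0$, depending only on $\alpha$, such that the following holds for every $\mu>0$, every real $U$ and almost every $\beta$.*

*(a) If $\mu\le1$, then $\lambda_2=\infty$. If $\mu>1$, then $1/\lambda_2\le2\ln\mu$.*

*(b) If $\mu>1$, then $1/\lambda_2\ge2\ln\mu-C\eta^c$. Whenever this bound is positive, $\ker H=0$ and $G$ decays exponentially in all directions.*

Let $\mu_{\rm c}(U)$ be the infimum of those $\mu_0$ for which $\lambda_2<\infty$ holds at all $\mu>\mu_0$, for almost every $\beta$.

**Corollary.** *With $u=\min\{|U|,1/|U|\}$,*

$$1\le\mu_{\rm c}(U)\le1+Cu^c .$$

*If $\mu\downarrow1$ and $U$ varies so that $u^c=o(\mu-1)$, then $\lambda_2\sim1/[2(\mu-1)]$. As $\mu\to\infty$, $\lambda_2\sim1/(2\ln\mu)$ uniformly in $U$.*

*Proof.* For $\mu>1$ we have $\eta\le\min(1,\mu u)$. By (b), $\lambda_2$ is finite for all $U$ once $\mu>\mu_1=e^{C/2}$. For $1<\mu\le\mu_1$ it is finite once $2\ln\mu>C(\mu_1u)^c$. The remaining claims follow by comparing (a) with (b). ∎

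### 3.1 The interaction cannot shorten the localization length

We prove (a) for every admissible $\beta$. Suppose that a Green function satisfies $|G(n,n)|\le C'R^{-2|n|}$ with $R>\max(1,\mu)$. We will deduce a continuation of $g$ that contradicts Lemma 3.

By symmetrizing, we may assume that $G$ is even in $r$. Let $\phi_r(s)$ be its value at $(s,r)$, and put $f=\delta_0-U\phi_0$. Then

$$\Delta(\phi_{r+1}+\phi_{r-1})+\mu w_rV\phi_r=\delta_{r0}f. \tag{12}$$

Write $\|u\|_R=\sup_sR^{|s|}|u(s)|$. A sequence that tends to zero at $\pm\infty$ satisfies

$$u(s)=\sum_{k\ge0}(-1)^k(\Delta u)\big(s\pm(2k+1)\big).$$

Choosing the sign of $s$ gives $\|u\|_R\le C'\|\Delta u\|_R$. Since $\phi_{-1}=\phi_1$, induction in (12) yields $\|\phi_r\|_R\le C'Q^{|r|}$ for some $Q\ge1$.

Let $\psi=\psi^a_p$ with $|p|<R$, and write $\langle u,u'\rangle=\sum_su(s)u'(s)$. By (7), the sequence $\chi(r)=\langle V\psi,\phi_r\rangle$ is well defined and $O(Q^{|r|})$. Pairing (12) with $\psi$ gives

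$$(p\Delta+\mu W)\chi=\langle\psi,f\rangle\,\delta_0 .$$

Iterating this equation $N$ times leaves the remainder $(-p/\mu)^NK_N(0)W\chi$. By (6), it tends to zero at $r=0$ when $|p|<\mu/Q$. Hence, for small $p$,

$$\langle\psi^a_p,V\phi_0\rangle=\mu^{-1}g(p^2/\mu^2)\,\langle\psi^a_p,f\rangle. \tag{13}$$

Both brackets are analytic in $|p|<R$. If the one on the right were not identically zero, (13) would continue $g$ meromorphically to $|x|<R^2/\mu^2$. Lemma 3 excludes this. So both brackets vanish for all $a$ and all $|p|<R$.

It remains to show that the $\psi^a_p$ are complete. Let $u$ be either $f$ or $V\phi_0$. Since $\langle\psi^s_p,u\rangle=0$, we may define

$$X_p(s)=\sum_{s'>s}\psi^s_p(s')u(s')=-\sum_{s'<s}\psi^s_p(s')u(s').$$

This is analytic in $|p|<R$ and solves $(\Delta-pV)X_p=u$. It is bounded in $s$, as one sees from the first sum for $s\ge0$ and from the second for $s<0$.

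For $1<|p|<R$, iteration and (6) give

$$X_p=-\sum_{j\ge0}p^{-j-1}K_j(\beta)u .$$

At each site the right side is analytic in $|p|>1$ and vanishes at infinity. By Liouville's theorem $X_p=0$, and so $u=0$. Thus $f=0$ and $\phi_0=0$, which contradicts $f=\delta_0-U\phi_0$. This proves (a). ∎

### 3.2 Finite intervals

Let $\mu>1$. For $U=0$, part (b) follows from (9) and (10), so assume $U\ne0$. We study the matrix $A=1+B$ on the diagonal in one of two forms:

- the *weak form*, with $B=U\Gamma$ and $\eta_B=|U|/\mu$;
- the *strong form*, with $B=\Lambda/U$ and $\eta_B=\mu/|U|$.

In both cases $B(n+1,n'+1;\beta)=B(n,n';\beta+\alpha)$. By (11), $B=\sum_jB_j$, where $B_j$ is symmetric and vanishes for $|n-n'|>j$. By (6) and Lemma 3,

$$|B_j(n,n')|\le\eta_B\,\frac{(j+2)^\tau\mu^{-2j}e^{-2j|y|}}{\min_{|t-2n|\le2j}|v_t(\beta)|}\times\begin{cases}1&\text{(weak)},\\ e^{2|y|}&\text{(strong)}.\end{cases} \tag{14}$$

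We need two consequences of (14).

**On a complex line.** For $y\ge1$ we have $|v_t|\ge e^y/2$. Hence

$$h:=\sup_{\operatorname{Im}\beta=y}\ \sup_n\sum_{j,n'}|B_j(n,n')|$$

is at most $C\eta_Be^{-y}$ in the weak form and $C\eta_Be^{y}$ in the strong form. We use the strong form only for $\eta_B\le\eta_0$, with a small constant $\eta_0=\eta_0(\alpha)$. In either form we can then fix $y\ge1$ so that $h\le\min(1/2,C\eta_B)$.

**On the real line.** Let $0<\varepsilon\le1$ and suppose $\kappa=2\ln\mu-\varepsilon>0$. Put

$$b(\beta)=\sum_ne^{\kappa|n|}|B(0,n;\beta)|\le\eta_B\sum_j(j+2)^\tau e^{-\varepsilon j}\sum_{|t|\le2j}|v_t(\beta)|^{-1}.$$

Denote the average over real $\beta$ by a bar. Since $|v_t|^{-1/2}$ is integrable,

$$\overline{\ln(1+b)}\le\overline{b^{1/2}}\le C\eta_B^{1/2}\varepsilon^{-\tau}.$$

We can therefore choose

$$\sigma=C\eta_B^{1/2}\varepsilon^{-\tau}\quad\text{such that}\quad\sigma>2h+\overline{\ln(1+b)}. \tag{15}$$

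**Lemma 4.** *For almost every real $\beta$ and all sufficiently large $M$, there is an integer $0\le k\le M/2$ with the following property. The restriction $A_I$ of $A$ to $I=[k-M,k+M]$ is invertible, and*

$$|A_I^{-1}(n,n')|\le e^{-\kappa|n-n'|+2\sigma M}. \tag{16}$$

*Proof.* Steps 1 to 3 bound $\det A_I$ from below. Step 4 bounds the cofactors.

*Step 1: removing the poles.* Set

$$L=2M+1,\qquad J=\lfloor M^{1.1}\rfloor,\qquad N=2M+2J,\qquad z=e^{i\beta}.$$

Let $F(z)$ be the determinant of $1+\sum_{j\le J}B_j$ restricted to $[-M,M]$. It is a rational function with poles of order at most $L$ at $0$ and $\infty$. Its other poles lie among the zeros $z_l$ of

$$\Pi(z)=\prod_{|t|\le N}(1+z^2e^{it\alpha}).$$

These $4N+2$ zeros lie on the unit circle, at mutual distances of at least $c/N$.

Consider the circle $|z-z_l|=\rho:=\exp(-M^{0.4})$, and let $t_l$ be the index with $v_{t_l}=0$ at $z_l$. On this circle $|v_{t_l}|\ge\rho$, while $|v_t|\ge c/N$ for the other $|t|\le N$. By (14), row $n$ of the matrix has $\ell^1$ norm at most

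$$M^C\big(1+\rho^{-1}\mu^{-|t_l-2n|}\big).$$

Only $O(M^{0.4})$ rows have $\rho^{-1}\mu^{-|t_l-2n|}>1$. Hadamard's inequality therefore gives $\ln|F|\le C'M\ln M$ on the circle.

By Lemma 1, $|\Pi|\le M^C$ on the unit disc. As $\Pi$ has degree $4N+2$, a bound of the same form holds for $|z|\le1+1/N$. Schwarz's lemma then gives $|\Pi|\le M^C\rho$ on the small circles.

Now put

$$d=\lceil M^{0.7}\rceil,\qquad\Phi=z^LF\,\Pi^d .$$

For large $M$, we have $|\Phi|\le\exp(-M^{1.1}/2)$ on all the small circles. Let $P$ be the polynomial part of $\Phi$; its degree is at most $CM^{1.8}$. The difference $\Phi-P$ is the sum of the principal parts at the $z_l$, which are Cauchy integrals over these circles. Hence

$$|\Phi-P|\le\exp(-M^{1.1}/3)\qquad\text{if }\ \min_l|z-z_l|\ge2\rho. \tag{17}$$

*Step 2: Jensen's formula.* On the circle $|z|=e^{-y}$, the matrix defining $F$ differs from the identity by at most $h\le1/2$ in norm. So $F$ has winding number zero there, and $|F|\ge e^{-2hL}$.

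The polynomial $\Pi$ has no zeros in the open unit disc, and $\Pi(0)=1$. By Lemma 1, $|\Pi|\ge M^{-C}$ on $|z|=e^{-y}$. Thus $|\Phi|\ge e^{-C'M}$ on this circle, and (17) gives $|\Phi-P|\le|\Phi|/2$.

By Rouché's theorem, $P$ has exactly $L$ zeros in $|z|<e^{-y}$. The mean of $\ln|P|$ over $|z|=e^{-y}$ is at least $-Ly-2hL-\ln2$. By Jensen's formula, passing to the unit circle increases the mean by at least $Ly$. Therefore

$$\overline{\ln|P(e^{i\beta})|}\ge-2hL-\ln2. \tag{18}$$

*Step 3: choosing the shift.* Discard those $\beta$ for which some point $e^{i(\beta+k\alpha)}$, $0\le k\le M/2$, lies within $M^{-5}$ of a zero of $P$ or $\Pi$. The discarded set has measure $O(M^{-2})$. By the Borel-Cantelli lemma, almost every $\beta$ is discarded for only finitely many $M$.

Let $\beta$ be retained, and let $M'=\lfloor M/2\rfloor+1$. For each zero $\zeta$ of $P$, Lemma 1 gives

$$\prod_{k=0}^{M'-1}|e^{i(\beta+k\alpha)}-\zeta|\ge M^{-C}\max(1,|\zeta|)^{M'}.$$

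The mean of $\ln|z-\zeta|$ over the unit circle is $\ln\max(1,|\zeta|)$. Summing over the zeros, we obtain

$$\frac1{M'}\sum_{k=0}^{M'-1}\ln|P(e^{i(\beta+k\alpha)})|\ge\overline{\ln|P|}-CM^{0.8}\ln M .$$

Choose $k$ so that its term is at least the average. By (17), (18) and $|\Pi|^d\le e^{o(M)}$,

$$|F(e^{i(\beta+k\alpha)})|\ge e^{-2hL-o(M)} .$$

The left side is the modulus of the truncated determinant on $I$ at phase $\beta$. For admissible $\beta$, the entries of $A_I$ are at most $M^C$, and the terms $j>J$ contribute at most $M^C\mu^{-2J}$ to each. Restoring these terms changes the determinant by at most $\exp(C'M\ln M-2J\ln\mu)$, which is negligible. Hence

$$|\det A_I|\ge e^{-2hL-o(M)}. \tag{19}$$

*Step 4: cofactors.* The matrices $e^{\pm\kappa(n-n')}A_I(n,n')$ have the same determinant as $A_I$. Their $n$-th rows have $\ell^1$ norm at most $1+b(\beta+n\alpha)$. By Hadamard's inequality and the ergodic theorem, for almost every $\beta$ all their cofactors are bounded by

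$$\prod_{n\in I}\big(1+b(\beta+n\alpha)\big)=\exp\big(L\,\overline{\ln(1+b)}+o(M)\big).$$

Cramer's rule, (19) and (15) now give (16). ∎

### 3.3 The infinite chain

**Lemma 5.** *Suppose that $\kappa>23\sigma$. For almost every $\beta$, the equation $A\xi=\delta_0$ has exactly one polynomially bounded solution, and*

$$|\xi(n)|\le C'e^{-(\kappa-23\sigma)|n|}.$$

*Proof.* For admissible $\beta$, (14) gives

$$|B(n,n')|\le C'(1+|n|)^2e^{-\kappa|n-n'|}. \tag{20}$$

Take $M_i=4^i$ with $i$ large, and let $I_i$ be the intervals of Lemma 4. They satisfy $[-M_i/2,M_i/2]\subset I_i\subset I_{i+1}$. Let $\xi_i=A_{I_i}^{-1}\delta_0$, extended by zero.

The residual $e_i=\delta_0-A\xi_i$ vanishes on $I_i$. Outside $I_i$, (16) and (20) give

$$|e_i(n)|\le C'M_i(1+|n|)^2e^{-\kappa|n|+2\sigma M_i}.$$

Moreover $\xi_{i+1}-\xi_i=A_{I_{i+1}}^{-1}(e_i|_{I_{i+1}})$. Applying (16) once more, we find for large $i$

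$$|\xi_{i+1}(n)-\xi_i(n)|\le e^{11\sigma M_i-\kappa\max(|n|,M_i/2)}\le e^{-(\kappa-22\sigma)\max(|n|,M_i/2)}.$$

Summing over $i$ shows that $\xi_i$ converges to a sequence $\xi$ with the stated bound. By dominated convergence, $A\xi=\delta_0$.

For uniqueness, let $A\xi=0$ with $\xi$ polynomially bounded. On $I_i$ we have $\xi=-A_{I_i}^{-1}B(\xi1_{\mathbb Z\setminus I_i})$. For fixed $n$, (16) and (20) bound $|\xi(n)|$ by a power of $M_i$ times $e^{(2\sigma-\kappa/2)M_i}$. This tends to zero, so $\xi=0$. ∎

*Proof of part (b).* Assume $\kappa>23\sigma$ and take $\xi$ from Lemma 5. Define

$$f=\xi\quad\text{(weak form)},\qquad f=\delta_0-\xi\quad\text{(strong form)}.$$

In the weak form $U\Gamma f=\delta_0-f$ directly. In the strong form $f=\Lambda\xi/U$, so $U\Gamma f=\xi=\delta_0-f$ as well.

Place $f$ on the diagonal and set $G=G_0f$. Its diagonal is $(\delta_0-f)/U$, so $HG=\delta_{(0,0)}$. By (10), $G$ decays exponentially in all directions. On the diagonal it decays at rate at least $\kappa-23\sigma$.

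Next let $\Psi\in\ker H$, with diagonal $\phi$. Then $\Psi=-UG_0\phi$, and so $(1+U\Gamma)\phi=0$ and $(U+\Lambda)\phi=0$. Lemma 5 gives $\phi=0$, and hence $\Psi=0$.

We have shown that

$$1/\lambda_2\ge2\ln\mu-\varepsilon-C\eta_B^{1/2}\varepsilon^{-\tau}. \tag{21}$$

This is trivial when the right side is not positive. There are three cases.

1. If $|U|\le\mu$, use the weak form with $\varepsilon=\eta^{c}$, where $c=1/(2\tau+2)$. The loss in (21) is at most $C\eta^c$.
2. If $|U|\ge\mu/\eta_0$, use the strong form with the same $\varepsilon$. The loss is again at most $C\eta^c$.
3. If $\mu<|U|<\mu/\eta_0$, use the weak form with $\varepsilon=1$. The loss is bounded by a constant. Since $\eta>\eta_0$, it is also at most $C\eta^c$.

This proves the theorem. ∎

## 4 Conclusions

We have studied the pair localization length of the Aubry-André chain at the energy and frequency for which Ref. [7] reported $\mu_{\rm c}\approx1$ and $\nu\approx1$. The free Green function is given explicitly by (3) and (9). For every interaction strength, we have proved that exponential localization is absent for $\mu\le1$ and that $\lambda_2\ge1/(2\ln\mu)$ for $\mu>1$.

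For weak and for strong interaction, the transition point differs from $1$ by at most a power of $|U|$ or $1/|U|$. Beyond this window $\lambda_2\sim1/[2(\mu-1)]$, which gives both the exponent and the amplitude. At large $\mu$ the Green function decays exponentially for all $U$, at an energy excluded from the theorem of Ref. [10].

We have not proved that $\mu_{\rm c}(U)$ equals $1$ exactly for a fixed $U\ne0$. Inside the window $0<\mu-1\le C\min\{|U|,1/|U|\}^c$, only the lower bound on $\lambda_2$ is established. We have not evaluated the constants numerically, and we have treated the infinite chain rather than the finite open samples of Ref. [7].

The results concern the single energy $E=0$, where (1) separates. They do not imply pure point spectrum in an energy interval, and they are compatible with the delocalized pairs observed at other energies [8,9].

## References

1. D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).
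2. F. von Oppen, T. Wettig, J. Müller, Phys. Rev. Lett. **76**, 491 (1996).
3. S. Aubry, G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
4. S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).
5. D. L. Shepelyansky, Phys. Rev. B **54**, 14896 (1996); A. Barelli, J. Bellissard, P. Jacquod, D. L. Shepelyansky, Phys. Rev. Lett. **77**, 4752 (1996).
6. A. Eilmes, U. Grimm, R. A. Römer, M. Schreiber, Eur. Phys. J. B **8**, 547 (1999).
7. A. Eilmes, R. A. Römer, M. Schreiber, Eur. Phys. J. B **23**, 229 (2001); arXiv:cond-mat/0106603.
8. S. Flach, M. Ivanchenko, R. Khomeriki, EPL **98**, 66002 (2012); arXiv:1112.3847.
9. K. M. Frahm, D. L. Shepelyansky, Eur. Phys. J. B **88**, 337 (2015); arXiv:1509.02788.
10. J. Bourgain, I. Kachkovskiy, Geom. Funct. Anal. **29**, 3 (2019); arXiv:1811.09692.
11. S. Cooper, South East Asian J. Math. Math. Sci. **1**, 71 (2002).
12. D. S. Lubinsky, J. Number Theory **76**, 217 (1999).
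13. P. B. Wiegmann, A. V. Zabrodin, Phys. Rev. Lett. **72**, 1890 (1994).
14. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
15. J. Bourgain, S. Jitomirskaya, Invent. Math. **148**, 453 (2002).
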